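\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Lam}{\mathsf{\Lambda}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\title[Valuative universality of the Tutte polynomial]
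{Valuative universality of the Tutte polynomial:\\ an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Schr\"oter determined the four maximal minor-closed and
dual-closed classes of matroids on which every valuative invariant is a linear
function of the Tutte polynomial. We give a short proof of their theorem that
needs neither the $\mathcal{G}$-invariant, nor the theory of relaxations, nor
the excluded minors of binary or Schubert matroids. We also show that exactly
three of the classes remain if the linear function must be defined on all of
$\Z[x,y]$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A matroid invariant is \emph{valuative} if it respects the linear
relations among indicator functions of base polytopes. Speyer \cite{speyer} and
Ardila, Fink and Rinc\'on \cite{afr} showed that the Tutte polynomial has this
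property. Derksen and Fink \cite{df} proved that a finer invariant, the
$\mathcal{G}$-invariant, determines all valuative invariants linearly. On a
restricted class of matroids the Tutte polynomial may already do so, and it is
then called \emph{valuatively universal} within that class
(Definition~\ref{def:universal}).

Call a class of matroids \emph{closed} if it is closed under isomorphism, minors
and duality. Our purpose is to give an elementary proof of the following
classification.

\begin{lettertheorem}[{Ferroni and Schr\"oter \cite[Theorem~A]{fs}}]\label{thm:main}
The Tutte polynomial is valuatively universal within a closed class if and only
if that class is contained in one of the following:
\begin{enumerate}[\normalfont(a)]
\item the class $\mathcal{S}$ of elementary split matroids;
\item the class $\mathcal{U}$ of direct sums of a uniform matroid, loops and coloops;
\item the class $\mathcal{T}$ of graphic Schubert matroids;
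\item the class $\mathcal{N}$ formed by the sparse paving matroids and all
matroids of the forms
\[
\UU_{0,i}\oplus(\UU_{1,2})^{\ell}\oplus\UU_{j,j},\qquad
\UU_{0,i}\oplus\UU_{1,\ell},\qquad
\UU_{\ell-1,\ell}\oplus\UU_{j,j}.
\]
\end{enumerate}
These four classes are closed and pairwise incomparable, so they are exactly
the maximal ones.
\end{lettertheorem}

The only earlier proof we know is the original one. It compares the ranks of
the groups spanned by Tutte polynomials and by $\mathcal{G}$-invariants, and so
rests on the theorem of Derksen and Fink. It finds these ranks using the theory
of stressed subsets \cite{fs-large} and closed formulas for the Tutte
polynomials of cuspidal, uniform and minimal matroids. It identifies the classes
using the excluded minors for binary matroids, for Schubert matroids and for
direct sums of uniform matroids, and the theorem that binary transversal
matroids are graphic.

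None of these ingredients appears below. For $\mathcal{S}$, one application of
submodularity shows that the pieces cut off from the hypersimplex are disjoint.
For the other three classes, a look at single monomials shows that there are no
linear relations among Tutte polynomials beyond those inside $\mathcal{S}$. For
the converse one integer invariant suffices: the number of loops times the
number of coloops. The structure of each class is derived directly from its
excluded minors.

We keep from \cite{fs} the two relations among matroids on four elements, the
case distinction they lead to, and the idea of proving independence by extreme
monomials. Independence of the Tutte polynomials of cuspidal matroids, and of
the members of $\mathcal{U}$, goes back to Kung \cite{kung}. Other sources are
credited where they are used.

One point about the definition needs care. The linear function in question may
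be defined on the group spanned by the relevant Tutte polynomials, or on all of
$\Z[x,y]$. The proof of \cite[Proposition~3.4]{fs} constructs the former, and
Theorem~\ref{thm:main} is about that notion. The wording of
\cite[Section~2.2]{fs} asks for the latter, which we call \emph{integral}
universality. The two agree for invariants with values in a rational vector
space, but not in general. To cover both readings, we prove the following
supplement in the last section.

\begin{lettertheorem}\label{thm:integral}
The Tutte polynomial is integrally universal within a closed class if and only
if that class is contained in $\mathcal{S}$, $\mathcal{T}$ or $\mathcal{N}$.
\end{lettertheorem}

\section{Preliminaries}

\noindent We use basic matroid theory as in Oxley \cite{oxley}. Unless stated
otherwise, $\M$ has rank $k$ and ground set $E=[n]$. Its \emph{nullity} is
$n-k$, and its \emph{core} is obtained by deleting all loops and coloops. The
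Tutte polynomial
\[
T(\M)=\sum_{S\subseteq E}(x-1)^{k-\rk S}(y-1)^{|S|-\rk S}
\]
is multiplicative on direct sums. We call a monomial \emph{mixed} if it is
divisible by $xy$. Only the sets $S$ that are both dependent and non-spanning
contribute mixed monomials.

\subsection{The matroids involved}

Six matroids of rank two on four elements govern the classification.
\[
\begin{array}{l|l}
\M & T(\M)\\ \hline
\QQ=\UU_{0,1}\oplus\UU_{1,2}\oplus\UU_{1,1} & x^2y+xy^2\\
\LL=\UU_{0,1}\oplus\UU_{2,3} & x^2y+xy+y^2\\
\LL^*=\UU_{1,1}\oplus\UU_{1,3} & xy^2+xy+x^2\\
\DD=\UU_{1,2}\oplus\UU_{1,2} & x^2+2xy+y^2\\
\WW=\text{a triangle with one edge doubled} & x^2+xy+y^2+x+y\\
\UU_{2,4} & x^2+y^2+2x+2y
\end{array}
\]

A matroid is \emph{elementary split} if it has no minor isomorphic to $\QQ$.
This is one of the equivalent definitions in \cite[Theorem~11]{berczi}. A
\emph{cyclic flat} is a flat that is a union of circuits, and it is
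\emph{proper} if it differs from $\varnothing$ and $E$. A matroid is
\emph{Schubert} if its cyclic flats form a chain. It is \emph{sparse paving} if
every non-spanning circuit is a hyperplane; such matroids form a closed class.
A \emph{minimal} matroid is a circuit with at least two elements, one of which
has been replaced by one or more parallel copies. It is connected, and is
determined by its rank and size.

\subsection{Valuations and universality}

The base polytope $\PP(\M)\subseteq\mathbb{R}^E$ is the convex hull of the
incidence vectors of the bases. Write $z(S)=\sum_{e\in S}z_e$, and let
$\Delta=\PP(\UU_{k,n})=\{z\in[0,1]^E: z(E)=k\}$. An isomorphism invariant $f$
with values in an abelian group $A$ is \emph{valuative} if
\[
\sum_i c_i\one_{\PP(\M_i)}=0\quad\Longrightarrow\quad\sum_i c_if(\M_i)=0
\]
for all integers $c_i$ and all matroids $\M_i$ with a common rank and ground
set. For a class $\mathcal{C}$, let $\mathcal{C}_{n,k}$ be the set of its
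members of rank $k$ on $[n]$. As in \cite{fs}, each pair $(n,k)$ is treated
separately.

\begin{definition}\label{def:universal}
The Tutte polynomial is \emph{valuatively universal} within $\mathcal{C}$ if,
for all $n,k$ and every valuative invariant $f$ with values in any abelian group
$A$, there is a homomorphism $\widehat f$ from the group spanned by
$T(\mathcal{C}_{n,k})$ to $A$ such that $f=\widehat f\circ T$ on
$\mathcal{C}_{n,k}$. It is \emph{integrally universal} if $\widehat f$ always
extends to a group homomorphism $\Z[x,y]\to A$.
\end{definition}

Thus valuative universality says that every integer relation
$\sum c_iT(\M_i)=0$ within $\mathcal{C}_{n,k}$ is satisfied by all valuative
invariants. Both properties pass to subclasses.

We use three classical facts.
\begin{enumerate}[(F1)]
\item $\PP(\M)=\{z\in\Delta: z(S)\le\rk S\text{ for all }S\subseteq E\}$
\cite{edmonds}.
\item If $K_i$ are polytopes, possibly empty, and $\sum c_i\one_{K_i}=0$, then
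$\sum_{K_i\ne\varnothing}c_i=0$. This is the existence of the Euler
characteristic \cite[Section~I.7]{barvinok}.
\item If $\M$ is connected and $n\ge2$, then $T(\M)$ equals $\beta\cdot(x+y)$
plus terms of higher degree, for an integer $\beta>0$ \cite{crapo}; see also
\cite[Section~6.2]{bo}.
\end{enumerate}

The next lemma follows the method of \cite[Sections~4 and~5]{afr}.

\begin{lemma}\label{lem:valuative}
The invariants $T$ and
$p(\M)=\#\{\text{loops of }\M\}\cdot\#\{\text{coloops of }\M\}$ are valuative.
\end{lemma}

\begin{proof}
For a closed half-space $H$, let $\chi_H(\M)$ be $1$ if $\PP(\M)$ meets $H$, and
$0$ otherwise. By (F2), the constant function $1$ respects every relation among
indicator functions of base polytopes. So does $\chi_H$, as one sees by first
multiplying the relation by $\one_H$. Now $\rk S\ge t$ if and only if $\PP(\M)$
meets $\{z(S)\ge t\}$, which gives the claim for $T$. Also, $\PP(\M)$ misses
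$\{z_i\ge z_j\}$ if and only if $i$ is a loop and $j$ is a coloop. Hence
$p=\sum_{i\ne j}(1-\chi_{\{z_i\ge z_j\}})$.
\end{proof}

\section{Universality within the four families}

\subsection{Elementary split matroids}

The following lemma expresses the compatibility of splits, which is the idea
behind the definition of Joswig and Schr\"oter \cite{js}. The first step of its
proof is taken from \cite[Theorem~11]{berczi}.

\begin{lemma}\label{lem:partition}
If $\M$ is elementary split, then every $z\in\Delta\smallsetminus\PP(\M)$
satisfies $z(F)>\rk F$ for exactly one proper cyclic flat $F$.
\end{lemma}

\begin{proof}
First, no two proper cyclic flats are nested. Indeed, given $F\subsetneq G$,
choose $e\in F$ and $e'\notin G$. Restricting to $G\cup e'$ and contracting
$F\smallsetminus e$ gives $\UU_{0,1}\oplus(\M|G)/F\oplus\UU_{1,1}$. The middle
summand is non-empty and has no loops or coloops, so it has a $\UU_{1,2}$-minor.
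This produces $\QQ$, a contradiction.

Put $\varepsilon(S)=z(S)-\rk S$. By (F1), some set has $\varepsilon(S)>0$. Since
$z\in[0,1]^E$, the value of $\varepsilon$ does not decrease when we pass to the
closure and then remove the coloops of the restriction. The result is a cyclic
flat, and it is proper because $\varepsilon(\varnothing)=\varepsilon(E)=0$.

Now let $F\ne G$ be proper cyclic flats. Then $F\cap G$ is independent, as
otherwise the closure of a circuit in it would be a proper cyclic flat below
both. Likewise $F\cup G$ is spanning, as otherwise its closure would be a proper
cyclic flat above both. By submodularity,
\[
\varepsilon(F)+\varepsilon(G)\le\varepsilon(F\cap G)+\varepsilon(F\cup G)\le0,
\]
so $\varepsilon(F)$ and $\varepsilon(G)$ are not both positive.
\end{proof}

\begin{proposition}\label{prop:S}
The Tutte polynomial is valuatively universal within $\mathcal{S}$.
\end{proposition}

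\begin{proof}
For $1\le a\le k$ and $1\le b\le n-k$, take $F\subseteq E$ of size $k-a+b$. Form
the direct sum of the uniform matroid of rank $k-a$ on $F$ and the free matroid
on $E\smallsetminus F$, and truncate it to rank $k$. This is the \emph{cuspidal}
matroid $\Lam_{a,b}$. Its rank function is
\[
S\longmapsto\min\{|S|,\ k-a+|S\smallsetminus F|,\ k\},
\]
so by (F1) its base polytope is $\{z\in\Delta:z(F)\le k-a\}$.

Let $\M\in\mathcal{S}_{n,k}$. Its proper cyclic flats are dependent and
non-spanning, so each has rank $k-a$ and size $k-a+b$ for one such pair $(a,b)$.
Let $\lambda_{a,b}$ be the number of those belonging to $(a,b)$. By
Lemma~\ref{lem:partition},
\[
\one_{\PP(\M)}=\one_\Delta+\sum_F\bigl(\one_{\{z\in\Delta\,:\,z(F)\le\rk F\}}-\one_\Delta\bigr),
\]
where $F$ runs over the proper cyclic flats. Hence every valuative invariant
$f$, including $T$, satisfies
\begin{equation}\label{eq:split}
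f(\M)=f(\UU_{k,n})+\sum_{a,b}\lambda_{a,b}\bigl(f(\Lam_{a,b})-f(\UU_{k,n})\bigr).
\end{equation}

Put $g_{a,b}=T(\Lam_{a,b})-T(\UU_{k,n})$. The polynomial $T(\UU_{k,n})$ is
non-zero and has no mixed monomial. A dependent non-spanning set $S$ of
$\Lam_{a,b}$ contributes
\[
(x-1)^{a-|S\smallsetminus F|}\,(y-1)^{b-|F\smallsetminus S|}.
\]
So $g_{a,b}$ contains $x^ay^b$ with coefficient $1$, and its other mixed
monomials have smaller degree. Therefore $T(\UU_{k,n})$ and the $g_{a,b}$ are
linearly independent. Define $\widehat f$ on their span by
$T(\UU_{k,n})\mapsto f(\UU_{k,n})$ and
$g_{a,b}\mapsto f(\Lam_{a,b})-f(\UU_{k,n})$. Then \eqref{eq:split}, for $T$ and
for $f$, gives $\widehat f(T(\M))=f(\M)$.
\end{proof}

Formula \eqref{eq:split} itself is known. It follows from
\cite{fs-large}, and is an instance of the expansion over chains of cyclic flats
due to Hampe \cite{hampe} and Ferroni \cite{ferroni}.

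\subsection{Uniform and minimal cores}

For connected matroids, part (i) of the next lemma also follows from work of
Gershkoff and Oxley \cite{go}.

\begin{lemma}\label{lem:UT}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item $\M\in\mathcal{U}$ if and only if $\M$ has neither $\DD$ nor $\WW$ as a minor.
\item $\M\in\mathcal{T}$ if and only if $\M$ has neither $\DD$ nor $\UU_{2,4}$ as
a minor, and this holds if and only if the core of $\M$ is empty or minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class $\mathcal{U}$ is minor-closed and contains neither $\DD$ nor
$\WW$. Conversely, let $\M\notin\mathcal{U}$, and replace $\M$ by its core. As
$\M$ is not uniform, it has a non-spanning circuit $C$. Choose distinct
$a,b\in C$, a basis $B\supseteq C\smallsetminus b$, and
$c\in B\smallsetminus C$. Since $c$ is not a coloop, some $d\ne c$ lies outside
$\cl(B\smallsetminus c)$. Contracting $B\smallsetminus\{a,c\}$ leaves a matroid
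of rank two in which $a$ and $b$ are parallel and $c,d$ lie outside their
closure. Its restriction to $\{a,b,c,d\}$ is $\DD$ or $\WW$.

(ii) We prove three implications. Let $\M$ be graphic and Schubert. It has no
$\UU_{2,4}$-minor, since $\UU_{2,4}$ is not graphic. Suppose that $\DD$ is a
restriction of $\M/X$, and let $a,c$ be non-parallel elements of $\DD$. The union
of the circuits in $\cl(X\cup a)$ is a cyclic flat containing $a$ but not $c$.
Symmetrically, there is one containing $c$ but not $a$, a contradiction.

Next let $\M$ have neither minor. We may assume that $\M$ equals its core and is
non-empty. Two components, or two non-trivial parallel classes, would give a
$\DD$-minor. So $\M$ is connected and has at most one non-trivial parallel
class. Suppose that its simplification has nullity at least two. Then $\M$ has a
simple restriction $\N$ of nullity two without coloops. The dual $\N^*$ is
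loopless of rank two, and avoids the self-dual minors $\UU_{2,4}$ and $\DD$.
Hence it has at most three parallel classes, at most one of them non-trivial.
The complement of a largest class is a circuit of $\N$ with at most two
elements, a contradiction. The simplification of $\M$ is therefore a single
element or a circuit, and $\M$ is minimal.

Finally, a minimal matroid is graphic, and its only possible proper cyclic flat
is its non-trivial parallel class. Adding loops and coloops keeps it graphic and
does not change the poset of cyclic flats.
\end{proof}

\begin{proposition}\label{prop:UT}
The Tutte polynomial is valuatively universal within $\mathcal{U}$ and within
$\mathcal{T}$.
\end{proposition}

\begin{proof}
In either $\mathcal{U}_{n,k}$ or $\mathcal{T}_{n,k}$, a matroid is determined up
to isomorphism by its number $i$ of coloops and its number $j$ of loops, and its
core is empty or connected. Order the monomials by degree, and then by the
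exponent of $y$. If the core is empty, the Tutte polynomial is $x^ky^{n-k}$.
Otherwise $j<n-k$, and by (F3) the smallest monomial is $x^{i+1}y^j$. So
non-isomorphic members have different smallest monomials. Their Tutte
polynomials are linearly independent, and there is no relation to check.
\end{proof}

\subsection{The family containing the sparse paving matroids}

By its definition, $\mathcal{N}$ is the union of three closed classes: the
sparse paving matroids, the matroids whose components have at most two elements,
and the matroids of rank or nullity at most one.

\begin{lemma}\label{lem:N}
$\M\in\mathcal{N}$ if and only if $\M$ has neither $\LL$ nor $\LL^*$ as a minor.
\end{lemma}

\begin{proof}
None of the three classes contains $\LL$ or $\LL^*$. Conversely, let $\M$ have
neither minor. We claim:
\begin{enumerate}[(I)]
\item if $X$ is dependent, every component of $\M/X$ has rank at most one;
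\item if $X$ is non-spanning, every component of $\M|X$ has nullity at most one.
\end{enumerate}
For (I), take $e$ in a circuit contained in $X$, so that
$\M/(X\smallsetminus e)=\UU_{0,1}\oplus\M/X$. A component of $\M/X$ of rank at
least two would have a circuit through two non-parallel elements, hence a
$\UU_{2,3}$-minor. This would give $\LL$. Claim (II) is the dual of (I).

Suppose that $\M$ is disconnected. If a component $K$ has rank at least two,
then $E\smallsetminus K$ is independent by (I). So $K$ is non-spanning, and by
(II) both $K$ and $\M$ have nullity at most one. Dually, if a component has
nullity at least two, then $\M$ has rank at most one. In the remaining case
every component has at most two elements.

Suppose that $\M$ is connected. Let $C$ be a non-spanning circuit, let $H$ be a
hyperplane containing it, and put $X=H\smallsetminus C$. By (II), $C$ is a whole
component of $\M|H$, so $\rk X+\rk C=k-1$. The set $E\smallsetminus H$ is a
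cocircuit of $\M/C$, so it lies in one component of $\M/C$. By (I), this gives
$\rk(E\smallsetminus X)\le\rk C+1$. Adding, we get
$\rk X+\rk(E\smallsetminus X)\le k$. Thus $X$ is a separator, and so
$X=\varnothing$. Hence $C$ is a hyperplane, and $\M$ is sparse paving.
\end{proof}

\begin{proposition}\label{prop:N}
The Tutte polynomial is valuatively universal within $\mathcal{N}$.
\end{proposition}

\begin{proof}
Sparse paving matroids, and matroids of rank or nullity at most one, have no
$\QQ$-minor. By Proposition~\ref{prop:S} we may therefore assume
$2\le k\le n-2$, and it suffices to show that a relation among non-isomorphic
members of $\mathcal{N}_{n,k}$ involves only sparse paving matroids.

In a sparse paving matroid the dependent non-spanning sets are
circuit-hyperplanes, so the only possible mixed monomial is $xy$. The other
members of $\mathcal{N}_{n,k}$ are among the matroids
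\[
\BB_\ell=\UU_{0,n-k-\ell}\oplus(\UU_{1,2})^\ell\oplus\UU_{k-\ell,k-\ell},
\qquad T(\BB_\ell)=x^{k-\ell}y^{n-k-\ell}(x+y)^\ell,
\]
where $0\le\ell\le\min\{k,n-k\}$. The polynomial $T(\BB_\ell)$ is homogeneous of
degree $n-\ell$ and has a mixed monomial. Its degree is at least three unless
$\BB_\ell=\DD$, which is sparse paving. So each $\BB_\ell\ne\DD$ has a monomial
that no other member has, and its coefficient in any relation is zero.
\end{proof}

\section{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition and by Lemmas~\ref{lem:UT} and~\ref{lem:N}, the classes
$\mathcal{S},\mathcal{U},\mathcal{T},\mathcal{N}$ are obtained by excluding the
minors
\[
\{\QQ\},\qquad\{\DD,\WW\},\qquad\{\DD,\UU_{2,4}\},\qquad\{\LL,\LL^*\},
\]
respectively. These are pairwise incomparable sets of four-element matroids,
each stable under duality. So the four classes are closed and pairwise
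incomparable. By Propositions~\ref{prop:S}, \ref{prop:UT} and~\ref{prop:N}, the
Tutte polynomial is valuatively universal within each of them, and hence within
their subclasses.

Conversely, let $T$ be valuatively universal within a closed class $\mathcal{C}$
contained in neither $\mathcal{S}$ nor $\mathcal{N}$. Then $\mathcal{C}$
contains $\QQ$ and, by duality, both $\LL$ and $\LL^*$. The table in Section~2
gives the relations
\begin{align}
T(\LL)+T(\LL^*)&=T(\QQ)+T(\DD),\label{eq:first}\\
T(\LL)+T(\LL^*)+T(\UU_{2,4})&=T(\QQ)+2\,T(\WW).\label{eq:second}
\end{align}
The valuative invariant $p$ of Lemma~\ref{lem:valuative} violates both, since it
is $1$ on $\QQ$ and $0$ on the other five matroids. By \eqref{eq:first},
$\mathcal{C}$ omits $\DD$. By \eqref{eq:second}, it omits $\WW$ or $\UU_{2,4}$.
Therefore $\mathcal{C}\subseteq\mathcal{U}$ or $\mathcal{C}\subseteq\mathcal{T}$.
\end{proof}

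\section{Final remarks on integrality}

\noindent The proof of Theorem~\ref{thm:main} is complete. We now turn to the
stricter notion, where the coefficient $2$ in \eqref{eq:second} matters.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $T$ be integrally universal within a closed class $\mathcal{C}$ contained in
neither $\mathcal{S}$ nor $\mathcal{N}$. As above, $\mathcal{C}$ contains
$\QQ,\LL,\LL^*$ and omits $\DD$. If it contained $\UU_{2,4}$, applying
$\widehat p\colon\Z[x,y]\to\Z$ to \eqref{eq:second} would give
$0=1+2\,\widehat p(T(\WW))$, which is impossible. Hence
$\mathcal{C}\subseteq\mathcal{T}$.

For the converse we may assume $k\ge1$, since for $k=0$ the only Tutte
polynomial is $y^n$. Suppose that the coefficients of some polynomials at some
monomials form a triangular matrix with ones on the diagonal. Then a
homomorphism on $\Z[x,y]$ can take arbitrarily prescribed values on these
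polynomials. For $\mathcal{S}$ this applies to $T(\UU_{k,n})$ and the $g_{a,b}$,
with the monomials $x^k$ and $x^ay^b$. For $\mathcal{T}$ it applies with the
smallest monomials of Proposition~\ref{prop:UT}, because minimal matroids have
$\beta=1$. Indeed, a circuit of rank $r$ has Tutte polynomial
$y+x+\dots+x^r$, and by deletion-contraction each added parallel element adds a
multiple of $y$.

For $\mathcal{N}$ we may assume $2\le k\le n-k$, by duality and the case of
$\mathcal{S}$. By \eqref{eq:split}, we need only obtain the correct values on
$T(\UU_{k,n})$, on $g_{1,1}=xy-x-y$, and on $T(\BB_\ell)$ for
$\BB_\ell\ne\DD$. Define $\widehat f$ by
\[
x^k\mapsto f(\UU_{k,n}),\qquad
xy\mapsto f(\Lam_{1,1})-f(\UU_{k,n}),\qquad
x^ky^{n-k-\ell}\mapsto f(\BB_\ell),
\]
for $0\le\ell\le\min\{k,n-k-1\}$, and by zero on all other monomials. This
gives all the required values, except that on $T(\BB_k)=(x+y)^k$ when
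$n=2k\ge6$.

In that case, partition $E$ into pairs $E_1,\dots,E_k$. Imposing
$z(E_i)\le1$ on $\Delta$ for $j$ of the pairs gives the base polytope of a copy
of $\M_j$, the truncation of $(\UU_{1,2})^j\oplus\UU_{n-2j,n-2j}$ to rank $k$.
Here $\M_0=\UU_{k,n}$ and $\M_k=\BB_k$. No point of $\Delta$ violates all $k$
inequalities, so inclusion-exclusion gives
$\sum_{j=0}^k(-1)^j\binom kj f(\M_j)=0$. Equivalently,
\[
f(\BB_k)=f(\UU_{k,n})+\sum_{j=1}^{k-1}\binom kj d_j,
\qquad d_j=(-1)^{k-j+1}\bigl(f(\M_j)-f(\UU_{k,n})\bigr).
\]
The monomials $x^jy^{k-j}$ with $0<j<k$ occur in none of the polynomials already
treated. Redefining $\widehat f(x^jy^{k-j})=d_j$ completes the proof.
\end{proof}

\begin{remark}
The coefficient of $x$ is even for every member of $\mathcal{U}_{4,2}$, and is
$1$ for $\WW$. So the expansion of arbitrary Tutte polynomials in terms of
$\mathcal{U}_{n,k}$ requires rational coefficients, as in \cite{kung}. It is
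stated with integer coefficients in Theorem~D of the arXiv version of \cite{fs}.
\end{remark}

\end{document}
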